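\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label={\normalfont(\roman*)}}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\RN}{\mathbf{R}^N}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Compactness by addition of densities]{A short proof of compactness for a nonlinear Schr\"odinger system with potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We minimize the energy of two attractively coupled, mass-subcritical Schr\"odinger equations with potentials, the mass of each component being prescribed. Ikoma and Miyamoto proved that minimizing sequences are relatively compact in two cases: (i) both potentials are bounded wells, (ii) one is a bounded well and the other is confining. We give a short proof of both results. Mass that escapes to infinity is translated back and merged with the weak limit by adding the densities $|u_i|^2$. This preserves both masses and, by the Cauchy--Schwarz inequality, lowers the energy. The argument uses no Euler--Lagrange equation, decay estimate or rearrangement, and it removes the restriction on the exponents that was imposed in case (i) for $N\geq5$.
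\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $N\geq1$ and $\alpha=(\alpha_1,\alpha_2)\in(0,\infty)^2$. Our subject is the problem
\begin{equation}\label{eq:problem}
\begin{aligned}
e(\alpha)&:=\inf_{u\in M(\alpha)}E(u),\qquad
M(\alpha):=\{u\in X \mid m(u)=\alpha\},\qquad
m(u):=\bigl(\|u_1\|_{L^2}^2,\|u_2\|_{L^2}^2\bigr),\\
E(u)&:=E_\infty(u)+\frac12\sum_{i=1}^2\int_{\RN}V_i|u_i|^2\rd x,\qquad
E_\infty(u):=\int_{\RN}\Bigl(\frac12|\nabla u|^2-G(u)\Bigr)\rd x,\\
G(s)&:=\sum_{i=1}^2\frac{\mu_i}{2p_i+2}|s_i|^{2p_i+2}+\frac{\beta}{p_3+1}|s_1s_2|^{p_3+1}\qquad(s\in\C^2).
\end{aligned}
\end{equation}
The constants $\mu_1,\mu_2,\beta,p_1,p_2,p_3$ are positive, and the potentials $V_i$ are continuous and bounded below. The energy space $X$ is the Hilbert space of those $u=(u_1,u_2)\in H:=H^1(\RN,\C)^2$ for which
\[
\|u\|_X^2:=\sum_{i=1}^2\int_{\RN}\bigl(|\nabla u_i|^2+(1+|V_i|)|u_i|^2\bigr)\rd x<\infty .
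\]
For bounded potentials, $X=H$ with equivalent norms. Minimizers of \eqref{eq:problem} give standing waves of the system
\[
\mathrm{i}\,\partial_t\psi_j+\Delta\psi_j-V_j\psi_j
+\bigl(\mu_j|\psi_j|^{2p_j}+\beta|\psi_j|^{p_3-1}|\psi_{3-j}|^{p_3+1}\bigr)\psi_j=0\qquad(j=1,2),
\]
a model for two-component Bose--Einstein condensates and for coupled optical beams.

Without potentials, minimizing sequences are compact up to translations. This is a theorem of Gou and Jeanjean \cite{GJ}, who followed a scheme of Ikoma \cite{I} and used Shibata's coupled rearrangement \cite{S}. Bounded potentials with no symmetry were treated by Ikoma and Miyamoto \cite{IM}. Deng, He and Zhong \cite{DHZ} later obtained minimizers for more general couplings and for singular potentials.

Our aim is a short proof of the two theorems of \cite{IM}. The hypotheses are the following.
\begin{enumerate}
\item[(V1)] $V\in C(\RN,\R)$ has a finite limit $V_\infty$ at infinity, and $V\leq V_\infty$ on $\RN$.
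\item[(V2)] $V_1$ has property (V1), while $V_2\in C(\RN,\R)$ tends to $+\infty$ at infinity.
\item[(p1)] Each of $p_1,p_2,p_3$ lies in $(0,2/N)$.
\end{enumerate}
A \emph{minimizing sequence} is a sequence $(u^n)\subset M(\alpha)$ with $E(u^n)\to e(\alpha)$.

\begin{theorem}\label{thm:1}
Let \textup{(p1)} hold, and let $V_1,V_2$ be potentials with property \textup{(V1)} that are not both constant. Then all minimizing sequences are relatively compact in $H$. In particular, the minimizers of \eqref{eq:problem} form a nonempty compact subset of $H$.
\end{theorem}

\begin{theorem}\label{thm:2}
Under \textup{(p1)} and \textup{(V2)}, all minimizing sequences are relatively compact in $X$. In particular, the minimizers of \eqref{eq:problem} form a nonempty compact subset of $X$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:2} is \cite[Theorem 1.2]{IM}. Theorem \ref{thm:1} is \cite[Theorem 1.1]{IM} without its additional hypothesis that $p_1,p_2\leq1/(N-2)$ when $N\geq5$. The corresponding restriction is also made in \cite{DHZ} for non-radial potentials. To our knowledge, Theorem \ref{thm:1} is new outside that range.
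\end{remark}

We now compare the proofs. The difficulty is to exclude that a minimizing sequence splits into pieces that move apart. The scaling argument of Lions \cite{L} does this when $p_3\geq1$ (see \cite[Appendix A]{IM}), but under (p1) that forces $N=1$. In \cite{IM} the sequence is reduced, with the help of \cite{GJ}, to two solutions $u$ and $v$ of elliptic systems. The energy of a renormalized sum $u+v(\cdot-y)$ is then expanded as $|y|\to\infty$, in the manner of Bahri and Li \cite{BaL}. Because the gain is exponentially small, this requires two-sided decay estimates and positive Lagrange multipliers. Positivity comes from a Liouville theorem, which is the source of the restriction on $p_1,p_2$. The proof in \cite{DHZ} also rests on decay and interaction estimates.

We replace the sum by
\begin{equation}\label{eq:oplus}
u\oplus v:=\Bigl(\sqrt{|u_1|^2+|v_1|^2},\ \sqrt{|u_2|^2+|v_2|^2}\Bigr).
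\end{equation}
Under this operation the masses and the potential energy are additive, the kinetic energy is subadditive, and $G$ is pointwise superadditive, strictly so where $u$ and $v$ overlap. All this holds for arbitrary functions and at any distance. We can therefore translate the escaping part of a minimizing sequence on top of the weak limit and gain a fixed amount of energy, without knowing anything about the shape of either piece.

The subadditivity of $\rho\mapsto\int|\nabla\sqrt\rho|^2$ is classical (see \cite{BBL} and \cite[Theorem 7.8]{LL}), and it is used for subadditivity estimates in density functional theory, for instance in \cite{LLS}. The idea of contradicting minimality by merging two pieces with a mass-preserving operation is that of \cite{S,I,GJ}. The rearrangement used there moves mass, so it cannot handle a general potential, whereas \eqref{eq:oplus} is pointwise. Our contribution is to use \eqref{eq:oplus} in this role and to apply it directly to the whole remainder of the sequence. This also makes the second profile decomposition and the theorem of \cite{GJ} unnecessary.

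Section \ref{sec:2} proves two standard lemmas. Section \ref{sec:3} contains the main argument and the proof of Theorem \ref{thm:1}, and Theorem \ref{thm:2} is deduced in Section \ref{sec:4}.

\section{Preliminaries}\label{sec:2}

From now on (p1) is in force. Adding a constant to $V_i$ changes $E$ by a constant on $M(\alpha)$ and replaces the norm of $X$ by an equivalent one. So we may assume that we are in one of two cases:
\begin{enumerate}
\item[(A)] $V_1,V_2\leq0$, and both tend to $0$ at infinity;
\item[(B)] $V_1\leq0\leq V_2$, and $V_1\to0$, $V_2\to\infty$ at infinity.
\end{enumerate}
Integrals are taken over $\RN$ unless another domain is indicated. Put $q:=2+4/N$ and $q_k:=2p_k+2\in(2,q)$ for $k=1,2,3$. The function $G$ is of class $C^1$ on $\C^2=\R^4$, and
\begin{equation}\label{eq:growth}
0\leq G(s)\leq C\sum_{k}|s|^{q_k},\qquad |\nabla G(s)|\leq C\sum_{k}|s|^{q_k-1}.
\end{equation}
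On a unit cube $Q$, the Gagliardo--Nirenberg inequality reads $\|f\|_{L^q(Q)}^q\leq C\|f\|_{L^2(Q)}^{4/N}\|f\|_{H^1(Q)}^2$. Summing over a tiling of $\RN$ gives Lions' vanishing lemma \cite{L} in the form
\begin{equation}\label{eq:lions}
\|f\|_{L^q}^q\leq C\,[f]^{4/N}\|f\|_{H^1}^2,\qquad
[f]:=\sup_{y\in\RN}\|f\|_{L^2(y+(0,1)^N)}\leq\|f\|_{L^2}.
\end{equation}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item For each $R>0$ there is $C_R$ such that $E(u)\geq\frac14\|u\|_X^2-C_R\|u\|_{L^2}^2$ for all $u\in X$ with $\|u\|_{L^2}\leq R$.
\item If $(v^n)$ is bounded in $H$ and $[v^n_1]\to0$, then $E_\infty(0,v^n_2)\leq E_\infty(v^n)+o(1)$. The same is true with the components exchanged.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The potentials are bounded below, so $E(u)\geq\frac12\|u\|_X^2-C\|u\|_{L^2}^2-\int G(u)$. By \eqref{eq:growth}, $G(s)\leq\e|s|^q+C_\e|s|^2$ for every $\e>0$. Hence \eqref{eq:lions} gives $\int G(u)\leq C\e R^{4/N}\|u\|_X^2+C_\e\|u\|_{L^2}^2$, and it suffices to take $\e$ small.

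(ii) By \eqref{eq:lions} and interpolation with $L^2$, we have $v^n_1\to0$ in each $L^{q_k}$. H\"older's inequality then gives $\int\bigl(G(v^n)-G(0,v^n_2)\bigr)\to0$. Now discard the term $\frac12\|\nabla v^n_1\|_{L^2}^2$ in $E_\infty(v^n)$.
\end{proof}

Next comes the usual splitting of Brezis and Lieb \cite{BrL}, which has a quick proof in our setting.

\begin{lemma}\label{lem:split}
Every minimizing sequence has a subsequence of the form $u^n=u+v^n$, where $v^n\to0$ weakly in $X$ and strongly in $L^2_{\rm loc}$, and
\begin{equation}\label{eq:split}
m(u)+m(v^n)\to\alpha,\qquad E(u)+E(v^n)\to e(\alpha).
\end{equation}
If $m(u)=\alpha$, then $v^n\to0$ strongly in $X$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(i), $e(\alpha)$ is finite and $(u^n)$ is bounded in $X$. By Rellich's theorem, a subsequence converges to some $u$ weakly in $X$, in $L^2_{\rm loc}$ and almost everywhere. Put $v^n:=u^n-u$. The masses and the quadratic part of $E$ split as in \eqref{eq:split}, because their cross terms tend to $0$ by weak convergence. For the remaining part we use
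\[
|G(s+t)-G(s)-G(t)|\leq C\sum_k\bigl(|s|^{q_k-1}|t|+|s||t|^{q_k-1}\bigr).
\]
To check this, assume by symmetry that $|t|\leq|s|$, and estimate $G(s+t)-G(s)$ and $G(t)-G(0)$ by the mean value theorem and \eqref{eq:growth}. The sequences $|v^n|$ and $|v^n|^{q_k-1}$ are bounded in $L^{q_k}$ and $L^{q_k/(q_k-1)}$ respectively, and tend to $0$ almost everywhere. They therefore tend to $0$ weakly in these spaces. Thus $\int|G(u^n)-G(u)-G(v^n)|\to0$, which proves \eqref{eq:split}.

If $m(u)=\alpha$, then $E(u)\geq e(\alpha)$, so \eqref{eq:split} gives $\|v^n\|_{L^2}\to0$ and $E(v^n)\leq o(1)$. Lemma \ref{lem:basic}(i) then yields $\|v^n\|_X\to0$.
\end{proof}

It remains to show that $m(u)=\alpha$ in Lemma \ref{lem:split}. The last assertion of each theorem then follows, because $E$ and $m$ are continuous on $X$ and any sequence of minimizers is a minimizing sequence.

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}

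Subsections \ref{sec:3.1} and \ref{sec:3.2} cover both (A) and (B).

\subsection{Inequality for the addition of densities}\label{sec:3.1}

For $s,t\in\C^2$, define $s\oplus t$ by \eqref{eq:oplus} and set
\[
D(s,t):=G(s\oplus t)-G(s)-G(t).
\]

\begin{lemma}\label{lem:oplus}
\begin{enumerate}
\item $D(s,t)\geq0$, and $D(s,t)>0$ if $s\neq0$ and $t\neq0$.
\item For $u,w\in X$ we have $u\oplus w\in X$ with $\|u\oplus w\|_X^2\leq\|u\|_X^2+\|w\|_X^2$, and
\[
m(u\oplus w)=m(u)+m(w),\qquad E(u\oplus w)\leq E(u)+E(w)-\int D(u,w).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $r>1$ and $a,b\geq0$ we have $(a+b)^r\geq a^r+b^r$, strictly if $ab>0$. Let $h:=s\oplus t$. Then $h_i^2=|s_i|^2+|t_i|^2$, and $h_1h_2\geq|s_1s_2|+|t_1t_2|$ by the Cauchy--Schwarz inequality. Therefore
\[
h_i^{2p_i+2}\geq|s_i|^{2p_i+2}+|t_i|^{2p_i+2},\qquad
(h_1h_2)^{p_3+1}\geq|s_1s_2|^{p_3+1}+|t_1t_2|^{p_3+1},
\]
and $D(s,t)\geq0$. Now let $s,t\neq0$. If $s_it_i\neq0$ for some $i$, the first inequality is strict for that $i$. Otherwise one of $s,t$ lies in $\C\times\{0\}$ and the other in $\{0\}\times\C$. Then $h_1h_2>0=s_1s_2=t_1t_2$, and the second inequality is strict.

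(ii) If $f\in H^1(\RN,\C)$, then $|f|\in H^1$ and $|\nabla|f||\leq|\nabla f|$ almost everywhere \cite[Theorem 6.17]{LL}. Apply this to $u_j$, to $w_j$, and then to $|u_j|+\mathrm{i}|w_j|$, whose modulus is $z_j:=(u\oplus w)_j$. We obtain
\[
|\nabla z_j|^2\leq|\nabla u_j|^2+|\nabla w_j|^2,\qquad z_j^2=|u_j|^2+|w_j|^2 .
\]
All the claims follow by integration.
\end{proof}

\subsection{Loss of mass}\label{sec:3.2}

\begin{proposition}\label{prop:key}
Let $u\in X$ and let $(v^n)$ be bounded in $H$, with $v^n_2=0$ in case \textup{(B)}. Suppose that
\begin{equation}\label{eq:hyp}
m(u)+m(v^n)\to\alpha,\qquad E(u)+E_\infty(v^n)\leq e(\alpha)+o(1).
\end{equation}
If $\|u_1\|_{L^2}^2<\alpha_1$, then $u=0$ and $V_1\equiv0$. In case \textup{(A)} the same is true with the index $2$ in place of $1$.
\end{proposition}

\begin{proof}
The last sentence follows by symmetry, so assume $\|u_1\|_{L^2}^2<\alpha_1$.

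\medskip\noindent
\textbf{Step 1:} \textsl{Let $(w^n)$ be bounded in $H$, with $m(u)+m(w^n)\to\alpha$ and with $w^n_2=0$ in case \textup{(B)}. Then}
\begin{equation}\label{eq:compare}
0\leq\int\Bigl(D(u,w^n)+\frac12|V_1||w^n_1|^2\Bigr)\leq E_\infty(w^n)-E_\infty(v^n)+o(1).
\end{equation}

By Lemma \ref{lem:oplus}(ii), $z^n:=u\oplus w^n$ is bounded in $X$ and $m(z^n)\to\alpha$. Multiplying its components by factors that tend to $1$ puts $z^n$ in $M(\alpha)$. This changes $E(z^n)$ by $o(1)$, since each term of $E$ is bounded along $(z^n)$ and homogeneous in each component. Hence
\[
E(u)+E_\infty(v^n)\leq e(\alpha)+o(1)\leq E(z^n)+o(1)\leq E(u)+E(w^n)-\int D(u,w^n)+o(1).
\]
In both cases $V_1\leq0$ and $V_2|w^n_2|^2\leq0$, so $E(w^n)\leq E_\infty(w^n)-\frac12\int|V_1||w^n_1|^2$. Together with $D\geq0$, this proves \eqref{eq:compare}.

\medskip\noindent
\textbf{Step 2:} \textsl{$[v^n_1]$ does not tend to $0$.}

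\smallskip
Take $\psi\in H^1$ with $\|\psi\|_{L^2}^2=\alpha_1-\|u_1\|_{L^2}^2>0$. The function $\varphi:=t^{N/2}\psi(t\,\cdot)$ has the same $L^2$ norm. Since $Np_1<2$, we can fix $t>0$ so small that
\[
E_\infty(\varphi,0)=\frac{t^2}{2}\|\nabla\psi\|_{L^2}^2-\frac{\mu_1t^{Np_1}}{q_1}\|\psi\|_{L^{q_1}}^{q_1}<0 .
\]
Suppose that $[v^n_1]\to0$, and put $w^n:=(\varphi,v^n_2)$. By $\beta>0$ and Lemma \ref{lem:basic}(ii),
\[
E_\infty(w^n)\leq E_\infty(\varphi,0)+E_\infty(0,v^n_2)\leq E_\infty(\varphi,0)+E_\infty(v^n)+o(1).
\]
This contradicts \eqref{eq:compare}.

\medskip\noindent
\textbf{Step 3:} \textsl{$u=0$ and $V_1\equiv0$.}

\smallskip
By Step 2 and Rellich's theorem, there are $y_n\in\RN$ such that, along a subsequence, $v^n(\cdot+y_n)$ converges in $L^2_{\rm loc}$ and almost everywhere to some $w\in H$ with $w_1\neq0$. Fix $y\in\RN$ and apply Step 1 to $w^n:=v^n(\cdot+y_n+y)$. As $E_\infty(w^n)=E_\infty(v^n)$, Fatou's lemma gives
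\[
D\bigl(u(x),w(x+y)\bigr)+\frac12|V_1(x)||w_1(x+y)|^2=0\qquad\text{for a.e. }x.
\]
By Lemma \ref{lem:oplus}(i), both $u(x)$ and $V_1(x)$ vanish at almost every $x$ where $w_1(x+y)\neq0$. Thus
\[
\int\bigl(|u(x)|^2+|V_1(x)|\bigr)|w_1(x+y)|^2\rd x=0\qquad\text{for every }y\in\RN.
\]
Integrating in $y$ and using Tonelli's theorem, we get $\|w_1\|_{L^2}^2\int(|u|^2+|V_1|)=0$. Since $w_1\neq0$, the claim follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}\label{sec:3.3}

We are in case (A), and $V_1,V_2$ are not both identically zero. Let $u$ and $v^n$ be as in Lemma \ref{lem:split}. The sequence $(v^n)$ is bounded in $L^2$ and tends to $0$ in $L^2_{\rm loc}$, while $V_i\to0$ at infinity. Hence $\int V_i|v^n_i|^2\to0$, and \eqref{eq:split} implies \eqref{eq:hyp}.

Suppose that $m(u)\neq\alpha$. Then $\|u_i\|_{L^2}^2<\alpha_i$ for some $i$, so $u=0$ by Proposition \ref{prop:key}. But then $\|u_i\|_{L^2}^2<\alpha_i$ for both $i$, and the proposition gives $V_1\equiv V_2\equiv0$, a contradiction. Therefore $m(u)=\alpha$, and $u^n\to u$ in $H$ by Lemma \ref{lem:split}. \qed

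\begin{remark}
The excluded case $V_1\equiv V_2\equiv0$ comes at no extra cost. Step 2, applied with $u=0$ and $v^n=u^n$, shows that a translated subsequence of any minimizing sequence has a nonzero weak limit. By Proposition \ref{prop:key} this limit has mass $\alpha$, so the convergence is strong. This recovers the compactness theorem of \cite{GJ} for the nonlinearity in \eqref{eq:problem}.
\end{remark}

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}

We are in case (B). Let $u$ and $v^n$ be as in Lemma \ref{lem:split}. For large $R$,
\[
\int_{|x|>R}|v^n_2|^2\rd x\leq\frac{\|v^n\|_X^2}{\inf_{|x|>R}V_2},
\]
and the right-hand side tends to $0$ as $R\to\infty$, uniformly in $n$. Since $v^n\to0$ in $L^2_{\rm loc}$, it follows that $v^n_2\to0$ in $L^2$. In particular $\|u_2\|_{L^2}^2=\alpha_2$, so $u\neq0$.

As before, $\int V_1|v^n_1|^2\to0$. Using $V_2\geq0$ and Lemma \ref{lem:basic}(ii), we obtain
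\[
E(v^n)\geq E_\infty(v^n)+o(1)\geq E_\infty(v^n_1,0)+o(1).
\]
By \eqref{eq:split}, the function $u$ and the sequence $(v^n_1,0)$ therefore satisfy \eqref{eq:hyp}. Since $u\neq0$, Proposition \ref{prop:key} rules out $\|u_1\|_{L^2}^2<\alpha_1$. Hence $m(u)=\alpha$, and $u^n\to u$ in $X$ by Lemma \ref{lem:split}. \qed

\end{document}
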